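# CRITICAL BEHAVIOR OF THE QUENCHED FREE ENERGY FOR POLYMER PINNING WITH LOOP EXPONENT ONE

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the disordered pinning model in which an excursion has length $n$ with probability $\varphi(n)/n$, with $\varphi$ slowly varying. Its quenched and annealed critical points are known to agree. We determine how the quenched free energy vanishes at this point when $\varphi(n)$ is a regularly varying function of $\log n$. If the excursion length has infinite entropy, as for simple random walk in two dimensions, the quenched and annealed free energies are asymptotically equal at every temperature. If the entropy is finite, they are asymptotically equal precisely when $\beta$ is below a threshold $\beta_c>0$. Above the threshold the critical behavior changes, and we find the logarithm of the quenched free energy to leading order. An example shows that the regularity assumption cannot simply be dropped.

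## 1. Introduction.

Let $0=\tau_0<\tau_1<\cdots$ be the times at which a recurrent Markov chain visits a state $0$. The excursion lengths $T_i=\tau_i-\tau_{i-1}$ are i.i.d., and we assume *loop exponent one*:
$$K(n):=P(T_1=n)=\varphi(n)/n,\qquad n\ge1, \tag{1.1}$$
with $\varphi$ positive and slowly varying. A visit at time $n$ receives the potential $u+V_n$. The $V_n$ are i.i.d. with law $P^V$, mean zero and variance one, and $\lambda(\beta):=\log E^Ve^{\beta V_1}<\infty$ for all real $\beta$. The partition function and the quenched and annealed free energies are
$$Z_N=E\Big[e^{\beta\sum_{n\le N}(u+V_n)1_{n\in\tau}}\Big],\qquad f_q=\lim_N\frac{\log Z_N}{\beta N},\qquad f_a=\lim_N\frac{\log E^VZ_N}{\beta N}.$$
Jensen's inequality gives $f_q\le f_a$. The annealed critical point is $u_c^a=-\lambda(\beta)/\beta$, and we write $h=\beta(u-u_c^a)$. For $h>0$, the correlation length $M=1/(\beta f_a)$ solves $\sum_nK(n)e^{-n/M}=e^{-h}$. Hence
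$$h\sim\Psi(\log M)\quad\text{as }h\downarrow0,\qquad\text{where }\Psi(s):=P(\log T_1>s). \tag{1.2}$$

For loop exponents in $(1,3/2)$ and small $\beta$, the quenched and annealed models have the same critical point and critical exponent [2, 16, 17]. At large $\beta$ the critical points typically differ [18]. The exponents for which they differ at every $\beta$ are identified in [5].

For loop exponent one, Alexander and Zygouras [3] proved that $f_q>0$ for all $h>0$ and all $\beta$. Cheliotis and den Hollander [9] gave a variational proof. When $\varphi(n)$ behaves like a power of $\log n$, the bound in [3] is $f_q\ge e^{-CM\log M}$, whereas $f_a$ is of order $1/M$. It is asked in [3] whether $f_q/f_a$ is close to $1$ near the critical point, possibly for all $\beta$, and a positive answer is expected there for small $\beta$.

Two related models have since been studied with the law (1.1). For the copolymer, Berger, Giacomin and Lacoin [4] found the order of the logarithm of the free energy. For the directed polymer, Viveros [19] showed that finite entropy of the jumps leads to strong disorder at low temperature, and conjectured the converse. We know of no corresponding results for pinning.

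Here we answer the question of [3]. Our regularity assumption is

**(R)** $\varphi(n)\sim\psi(\log n)$, where $\psi$ is regularly varying with index $-a$.

Necessarily $a\ge1$. Note that the entropy $H(K)=-\sum K(n)\log K(n)$ is finite if and only if $E\log T_1<\infty$.

**THEOREM 1.1.** *Suppose that (R) holds and $E\log T_1=\infty$. For every $\beta>0$ there is $\varepsilon>0$ such that*
$$(1-f_a^{\varepsilon})f_a\le f_q\le f_a\qquad\text{for all small }h>0. \tag{1.3}$$

Simple random walk on $\mathbb Z^2$, observed at even times, has $\varphi(n)\sim\pi/(\log n)^2$ [14], so the theorem applies. Its Green function is $\pi^{-1}\log(16/(1-z))+o(1)$ as $z\uparrow1$, and this equals $1/(1-e^{-h})$ at $z=e^{-2\beta f_a}$. So for this walk, at every temperature,
$$\beta f_q\sim 8e^{-\pi/2}e^{-\pi/h}.$$

The case of finite entropy involves one more quantity. Let $Z_{0,n}$ be the partition function at $h=0$, restricted to paths with $n\in\tau$. Define the *planted measure* $Q=Q_\beta$ as follows. Sample $\tau$, and then sample the $V_n$ independently, with the tilted law $e^{\beta V_n-\lambda(\beta)}dP^V$ if $n\in\tau$ and with the original law otherwise. Writing $Q[\cdot]$ for expectation, set
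$$\delta(\beta)=\lim_{j\to\infty}\frac1jQ[\log Z_{0,\tau_j}],\qquad \beta_c=\sup\{\beta:\delta(\beta)=0\}.$$
We will see that, when $E\log T_1<\infty$, the function $\delta$ is finite, nonnegative and nondecreasing, that $\beta_c>0$, and that
$$\delta(\beta)\ge\beta\lambda'(\beta)-\lambda(\beta)-H(K). \tag{1.4}$$
In particular, $\beta_c<\infty$ if $V_1$ is unbounded above or has no atom at its essential supremum.

**THEOREM 1.2.** *Suppose that (R) holds and $E\log T_1<\infty$, so that $a\ge2$. As $h\downarrow0$:*

*(i) If $0<\beta<\beta_c$, then (1.3) holds for some $\varepsilon>0$.*

*(ii) If $\beta=\beta_c<\infty$, then $\liminf\,\log f_q/\log f_a>1$. If also $a>2$, then $\limsup\,\log f_q/\log f_a<\infty$.*

*(iii) If $\beta>\beta_c$, then*
$$\log\frac1{f_q}\sim\frac{\delta(\beta)}h\log\frac{h^2}{\psi(1/h)}.$$

Thus, under (R), $f_q\sim f_a$ if and only if the entropy is infinite or $\beta<\beta_c$. For example, let $\varphi(n)\sim c(\log n)^{-a}$ with $a>2$. Then $\log(1/f_q)$ has the annealed order $h^{-1/(a-1)}$ for $\beta\le\beta_c$, while for $\beta>\beta_c$ it is asymptotic to $(a-2)\delta(\beta)h^{-1}\log(1/h)$. Disorder can therefore change the critical behavior without moving the critical point. We do not obtain exact asymptotics at $\beta=\beta_c$.

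Without (R), we have the following.

**THEOREM 1.3.** *Assume only (1.1).*

*(i) For all sufficiently small $\beta$, (1.3) holds for some $\varepsilon>0$.*

*(ii) If $E\log T_1<\infty$ and $\beta>\beta_c$, then $\log f_q/\log f_a\to\infty$ as $h\downarrow0$.*

*(iii) If $\beta\lambda'(\beta)-\lambda(\beta)$ is unbounded, there are $\beta$ and a slowly varying $\varphi$ with $E\log T_1=\infty$ such that $\liminf_{h\downarrow0}f_q/f_a=0$.*

## 2. Notation and idea of the proof.

Constants $c,C$ may change from line to line. They depend on $K$, $P^V$ and $\beta$, locally uniformly in $\beta$. We use standard facts on regular variation [6], in particular $\Psi(s)=e^{-o(s)}$ and
$$K(n)\ge c_\varepsilon n^{-1-\varepsilon},\qquad K(m)\le CK(n)\ \text{ for }m\ge n/2. \tag{2.1}$$
Put
$$\xi_n=e^{\beta V_n-\lambda(\beta)},\qquad A=E^V\xi_1^2,\qquad Y_i=\log T_i,\qquad v(n)=P(n\in\tau).$$

A *path* from $x$ to $y$ is a sequence $x=n_0<\cdots<n_k=y$. It has the $k$ *contacts* $n_1,\dots,n_k$, and weight $\prod_iK(n_i-n_{i-1})\xi_{n_i}$. Let $Z^{(k)}_{x,y}$ be the total weight of such paths, and let
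$$Z^h_{x,y}=\sum_ke^{hk}Z^{(k)}_{x,y},\qquad Z_{x,y}=Z^0_{x,y},\qquad Z_{x,x}=1.$$
With $F(h)=\beta f_q$ and $F_a(h)=\beta f_a$, we have [13, Chapter 4]
$$F(h)=\lim_n\frac1n\log Z^h_{0,n}=\sup_n\frac1nE^V\log Z^h_{0,n}\qquad P^V\text{-a.s.} \tag{2.2}$$

Under $Q$, the *words* $(T_i;V_{\tau_{i-1}+1},\dots,V_{\tau_i})$, $i\ge1$, are i.i.d., and $Q[\xi_{\tau_i}]=A$, $Q[\xi_{\tau_i}^{-1}]=1$. Write
$$\mathcal Z_{i,j}=Z_{\tau_i,\tau_j},\qquad U_k=Z^{(k)}_{0,\tau_k}\le\mathcal Z_{0,k}.$$
For any nonnegative function $G_n$ of $V_1,\dots,V_n$,
$$Q[G_n;\tau_k=n]=E^V[G_nZ^{(k)}_{0,n}]. \tag{2.3}$$
Since $\sum n^{-2}<2$, it follows that
$$Q[\tau_k^{-2}G_{\tau_k}/U_k]\le2\qquad\text{if }E^VG_n\le1\text{ for all }n. \tag{2.4}$$

A *meeting* is a contact of a path which belongs to $\tau$. Let $X_{i,j}$ be the total weight of the paths from $\tau_i$ to $\tau_j$ whose only meeting is $\tau_j$. For $\kappa\in[0,1]$, let $\mathcal Z^\kappa_{i,j}$ be $\mathcal Z_{i,j}$ with an extra factor $e^\kappa$ for each meeting. These variables depend only on words $i+1,\dots,j$, and
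$$Q[X_{i,j}\mid\tau]\le Av(\tau_j-\tau_i),\qquad Q[\mathcal Z^\kappa_{i,j}\mid\tau]\le(e^\kappa A)^{j-i}. \tag{2.5}$$
Our weak disorder condition is

**(W)** $\sum_jQ[\mathcal Z_{0,j}^t]<\infty$ for some $t\in(0,1)$.

By (2.3), this sum equals $\sum_nE^VZ_{0,n}^{1+t}$.

*Idea of the proof.* Condition (W) survives an exponential cutoff of $K$, and this gives (1.3).

The main task is to prove (W). We cut the sequence of words into blocks at the excursions longer than $e^s$. A path with many meetings which visits few blocks is controlled by a fractional moment. A path which visits many blocks at each of many scales $s$ makes so many long jumps that a first moment bound suffices.

When $\delta>0$, a stretch with $j$ returns and weight $e^{\delta j}$ can be found within distance about $e^{\delta j}$. Balancing the reward $e^{hj}$ against the cost of reaching the stretch gives Theorem 1.2(iii).

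Several ingredients come from earlier work.

- Size-biasing along a planted path was used for polymers in [7], and the entropy bound (1.4) parallels [18, 19].
- The rate $\delta$ is analogous to the entropy term in the quenched rate function of [8], whose coefficient vanishes at loop exponent one.
- The fractional moment and finite-volume arguments follow [10, 18]. The martingale approach to pinning is from [16], and second moments of a trimmed partition function are used in [4].
- Lemma 3.4 uses a differential inequality in the style of [1]. Control of the overlap with a planted signal is also central in [12].
- The merging of blocks across scales resembles the recursion of [11].

Proposition 3.7 is analogous to the coincidence of thresholds proved for directed polymers in [15], by a different method.

## 3. Proofs of the theorems.

### 3.1. Weak disorder implies (1.3).

For $g\in[0,1]$, put $N=1/g$ and $K_g(n)=K(n)e^{h-gn}$, where $h=h(g)$ makes $K_g$ a probability. Thus $g=F_a(h)$. A subscript $g$ or a hat marks objects built from $K_g$ in place of $K$. Let $\bar K_g(n)=\sum_{i>n}K_g(i)$.

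**LEMMA 3.1.** *For $\varepsilon,\gamma\in(0,1)$, uniformly in $g$,*
$$v_g(n)\le C_\varepsilon(n\wedge N)^{-1+\varepsilon},\qquad E_g[(\tau_k\wedge N)^{-\gamma}]\le C_\gamma k^{-4}+N^{-\gamma}.$$

PROOF. Summing $K_g$ over the $\lceil n\wedge N\rceil$ sites after $n$ gives $\bar K_g(n)\ge c(n\wedge N)K_g(n)$. In particular $\bar K_g(n)\ge c\varphi(n)$ for $n\le N$. With $n=\lfloor k^{4/\gamma}\wedge N\rfloor$ we get
$$P_g(\tau_k\le n)\le e^{-ck\varphi(n)}\le e^{-c\sqrt k},$$
which proves the second bound.

For the first, let $m=\lfloor(n\wedge N)^{1-\varepsilon/2}\rfloor$. The probability of reaching $n$ by jumps of length at most $m$ is at most $e^{-c\varphi(m)n/m}\le e^{-cn^{\varepsilon/4}}$. Otherwise, decompose at the endpoint $y$ of the last longer jump. Such a jump ends at $y$ with probability
$$\sum_{x<y-m}v_g(x)K_g(y-x)\le\frac Cm\sum_{x\le y}v_g(x)\bar K_g(y-x)=\frac Cm.$$
The probabilities of going from $y$ to $n$ by short jumps sum, over $y$, to at most $1/\bar K_g(m)$. So this case contributes at most $C/(m\varphi(m))$. □

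**LEMMA 3.2.** *Suppose (W) holds at $\beta_0\ge0$ with exponent $t$, and let $\zeta_j=Q_g[\hat{\mathcal Z}_{0,j}^t]$. Then $\sum_{j\le N^{t/4}}\zeta_j$ is bounded uniformly for $(\beta,g)$ near $(\beta_0,0)$.*

PROOF. We have $\zeta_j=\sum_nE^V[\hat Z^{(j)}_{0,n}\hat Z_{0,n}^t]$, and each term is continuous in $(\beta,g)$. By (2.5) and Hölder's inequality, the terms with $n>n_0$ sum to at most $A^{jt}P_g(\tau_j>n_0)^{1-t}$. Hence $\zeta_j$ is continuous.

By (2.5) and Lemma 3.1,
$$x_k:=Q_g[\hat X_{0,k}^t]\le C(k^{-4}+N^{-t/2}).$$
For $j\ge m$, decompose a path at its first meeting with index greater than $j-m$, and at the preceding meeting or starting point. Independence of the words gives
$$\zeta_j\le\sum_{l\le j-m}\sum_{i<m}\zeta_l\,x_{j-i-l}\,\zeta_i.$$
So for finite $J\le N^{t/4}$,
$$\sum_{j=m}^J\zeta_j\le\Big(C\sum_{i<m}\zeta_i\big[(m-i)^{-3}+N^{-t/4}\big]\Big)\sum_{l\le J}\zeta_l.$$
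At $(\beta_0,0)$, the factor in parentheses tends to $0$ as $m\to\infty$, by (W). For a suitable fixed $m$ it is therefore at most $1/2$ near $(\beta_0,0)$. □

**PROPOSITION 3.3.** *Condition (W) implies (1.3).*

PROOF. Let $g=F_a(h)$, so that $Z^h_{0,n}=e^{gn}\hat Z_{0,n}$. Put $J=\lfloor N^{t/4}\rfloor$ and $n=\lfloor N^{1+t/6}\rfloor$. Let $\Omega$ be the event $|\tau\cap[1,n]|\le J$, and set
$$W=E_g\Big[\prod_{k\in\tau\cap[1,n]}\xi_k\,;\ \Omega\Big].$$
The mean number of steps needed to make $\lceil n/N\rceil$ jumps longer than $N$ is $O(N^{t/6}/\varphi(N))=o(J)$. Thus $E^VW=P_g(\Omega)\ge1/2$ for small $h$.

Telescoping the product gives $W-E^VW=\sum_{k\le n}(\xi_k-1)D_k$. Here $D_k$ depends only on $V_1,\dots,V_{k-1}$, and $0\le D_k\xi_k\le\sum_{j\le J}\hat Z^{(j)}_{0,k}$. By Burkholder's inequality, (2.3) and Lemma 3.2,
$$E^V|W-E^VW|^{1+t}\le C\sum_kE^V(D_k\xi_k)^{1+t}\le C\sum_{j\le J}\zeta_j\le C.$$
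Hölder's inequality now gives $P^V(W\ge1/4)\ge c$.

Let $\pi_k$ be the fraction of $W$ coming from paths through $k$, so that $\sum_k\pi_k\le J$. Replacing $V_k$ by an independent copy $V_k'$ multiplies $W$ by
$$1-\pi_k+\pi_k\xi_k'/\xi_k\ge(\xi_k'/\xi_k)^{\pi_k}.$$
The Efron–Stein inequality therefore gives
$$\operatorname{Var}\log W\le\beta^2J\,E^V\max_{k\le n}(V_k-V_k')^2\le CJ\log^2n.$$
By Chebyshev's inequality, $E^V\log W\ge-C\sqrt J\log n$.

Finally, $K_g(m+1)/\bar K_g(m)\ge K(m+1)$, so $\hat Z_{0,n+1}\ge cn^{-2}\xi_{n+1}W$. Then (2.2) yields
$$F(h)\ge g-Cn^{-1}\sqrt J\log n\ge g\,(1-CN^{-t/24}\log N).\qquad\square$$

At $\beta=0$ we have $\mathcal Z_{0,j}=v(\tau_j)$, and (W) holds by Lemma 3.1. Lemma 3.2 with $g=0$ extends (W) to small $\beta$. This proves Theorem 1.3(i).

### 3.2. The rate $\delta$.

In this subsection $EY_1<\infty$. Then $\log\tau_j=o(j)$ almost surely and in mean. The array $\log\mathcal Z_{i,j}$ is superadditive, and $\mathcal Z_{0,j}\ge K(\tau_j)\xi_{\tau_j}$. By (2.5) and Kingman's theorem,
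$$\delta=\sup_j\frac1jQ[\log\mathcal Z_{0,j}]=\lim_j\frac1j\log\mathcal Z_{0,j}\in[0,\log A]\qquad Q\text{-a.s.} \tag{3.1}$$
By (2.4) with $G_n=Z_{0,n}$, also $k^{-1}\log U_k\to\delta$ in probability and $k^{-1}Q[\log U_k]\to\delta$.

The path which follows $\tau$ gives (1.4). Condition (W) forces $\delta=0$, so $\beta_c>0$. As a supremum of continuous functions of $\beta$, $\delta$ is lower semicontinuous, so $\delta(\beta_c)=0$ when $\beta_c<\infty$. Monotonicity of $\delta$ follows from the next lemma.

**LEMMA 3.4.** *For $0<\beta<\beta'$ there is $\kappa\in(0,1]$ such that, for all $L$,*
$$Q_\beta[\log\mathcal Z^\kappa_{0,L}]\le L\delta(\beta')+2E\log\tau_L+1.$$

PROOF. Keep the parameter $\beta$ in the weights $\xi$, but plant with parameter $\theta\in[\beta,\beta']$. Set $\Upsilon(\theta,\kappa)=Q_\theta[\log\mathcal Z^\kappa_{0,L}\mid\tau]$.

Fix $m\le L$, and condition on all the disorder except $V=V_{\tau_m}$. Then $\mathcal Z^\kappa_{0,L}$ is proportional to $1-b+b\xi$, where $b\in[0,1]$ and $\xi=\xi_{\tau_m}$. The site $\tau_m$ contributes $\operatorname{Cov}_\theta(V,\log(1-b+b\xi))$ to $\partial_\theta\Upsilon$. This is at least $cb$, because the derivative of the logarithm in $V$ is at least $\beta b(\xi\wedge1)$. The same site contributes to $\partial_\kappa\Upsilon$ the mean of $b\xi/(1-b+b\xi)\le b(\xi\vee1)$, which is at most $Cb$.

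Thus $\partial_\theta\Upsilon\ge c\,\partial_\kappa\Upsilon$, and so $\Upsilon(\beta,\kappa)\le\Upsilon(\beta',0)$ for some $\kappa>0$ which depends on neither $L$ nor $\tau$.

Now apply (2.4) at $\beta'$, taking for $G_n$ the partition function $Z_{0,n}$ at $\beta$. Jensen's inequality and (3.1) give $E\Upsilon(\beta',0)\le L\delta(\beta')+2E\log\tau_L+1$. □

### 3.3. Proof of Theorems 1.1 and 1.2(i).

Assume (R). Then there is $d>0$ such that
$$\Psi(s)/\Psi(xs)\le Cx^d\qquad\text{for }x,s\ge1. \tag{3.2}$$
Fix a large $s$, and call word $m$ *big* if $Y_m>s$. Partition the indices $0,1,2,\dots$ into consecutive *blocks* $I_0,I_1,\dots$, putting $m-1$ and $m$ in the same block exactly when word $m$ is not big. The strings of words inside the blocks are i.i.d. They are independent of the $\sigma$-field $\mathcal G$ generated by the lengths of the successive big words. The size $|I_b|$ is geometric with mean $1/\Psi(s)$. Define
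$$B_b=\max\{\mathcal Z^\kappa_{i,j}:i\le j,\ i,j\in I_b\},$$
and write $B=B_0$, $I=I_0$. We will need the bound
$$Q[(B|I|^2)^{2t}]\le200. \tag{3.3}$$

**LEMMA 3.5.** *There is $C_0$ such that the following holds for large $s$. Suppose that $x\ge0$, $Q(\log B>x)\le p$, and*
$$t\le\tfrac1{64},\qquad t\big(x+\log(1/\Psi(s))\big)\le1,\qquad pe^{4t(x+C_0s)}\le\tfrac12.$$
*Then (3.3) holds.*

PROOF. By (2.1), $K(n+n')\le Cn^2K(n)K(n')$. Inserting a contact at $\tau_m$ in the paths which miss it gives
$$\mathcal Z^\kappa_{i,j}\le C(\tau_m-\tau_i)^2(1+\xi_{\tau_m}^{-1})\,\mathcal Z^\kappa_{i,m}\mathcal Z^\kappa_{m,j},\qquad i<m<j. \tag{3.4}$$
Let $\sigma_0=0$, and let $\sigma_k$ be the first $j$ such that $\log\mathcal Z^\kappa_{i,j}>x$ for some $i\in[\sigma_{k-1},j]$. Let $\nu$ be the number of $k\ge1$ with $\sigma_k\in I$. By the strong Markov property, $Q(\nu\ge k)\le p^k$.

Put
$$\eta_m=\log(1+\xi_{\tau_m}^{-1})+\log(1+\mathcal Z^\kappa_{m-1,m}),\qquad \Theta=|I|\Psi(s)+\sum_{m\in I\setminus\{0\}}(\eta_m-s)_+.$$
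Given $\tau$, the $\eta_m$ are independent and $Q[e^{\eta_m/2}\mid\tau]\le C$. So for large $s$,
$$Q[e^{\Theta/4}]\le E\exp\big(|I|(\Psi(s)/4+Ce^{-s/2})\big)\le3.$$

Use (3.4), from left to right, to cut any subinterval of $I$ at those points $\sigma_k-1$ and $\sigma_k$ which are interior to it. There are at most $2\nu$ cuts. The pieces are at most $\nu$ single words, and at most $\nu+1$ intervals of logarithmic weight at most $x$. Inside $I$ we have $\tau_m-\tau_i\le(m-i)e^s$, and for every $l\ge1$ we have $\log l\le\log(1/\Psi(s))+l\Psi(s)$. Therefore
$$\log(B|I|^2)\le x+2\log(1/\Psi(s))+\nu(x+C_0s)+4\Theta.$$
By Cauchy–Schwarz, the left side of (3.3) is at most $e^4\sqrt{2\cdot3}$. □

Consider the paths from $0$ which end at a point of $\tau$. The *trajectory* of such a path is the list $\mathbf b=(0=b_0<\cdots<b_r)$ of blocks containing the indices of its starting point and its meetings. Let $\mathcal W(\mathbf b)$ be the total weight of the paths with trajectory $\mathbf b$, with a factor $e^\kappa$ for each meeting.

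Let $z_l$ be the largest $Y_m$ between blocks $b_{l-1}$ and $b_l$. The $z_l$ are $\mathcal G$-measurable and independent. Each $z_l$ is distributed as $z^{(k)}$ with $k=b_l-b_{l-1}$, where $z^{(k)}$ is the maximum of $k$ independent copies of $Y_1$ conditioned to exceed $s$. Since $\sum_{k\ge1}P(z^{(k)}\le xs)\le\Psi(s)/\Psi(xs)$, (3.2) gives, for smooth $f$ decreasing to $0$,
$$\sum_{k\ge1}Ef(z^{(k)}/s)\le C\int_1^\infty x^d|f'(x)|\,dx. \tag{3.5}$$

**LEMMA 3.6.** *If (3.3) holds with $t\le1/2$, then*
$$Q[\mathcal W(\mathbf b)^t\mid\mathcal G]\le C_1^{r+1}\prod_{l=1}^re^{-tz_l/2},$$
*where $C_1$ does not depend on $s$ or $t$.*

PROOF. Sum over the first and last indices $i_l\le j_l$ used in $I_{b_l}$. This gives $\mathcal W(\mathbf b)\le\Xi\prod_{l=0}^rB_{b_l}$, where
$$\Xi=\sum_{(i_l,j_l)}\prod_{l=1}^re^\kappa X_{j_{l-1},i_l}.$$
In each term the factors involve disjoint sets of words, and $\tau_{i_l}-\tau_{j_{l-1}}\ge e^{z_l}$. So (2.5) and Lemma 3.1 give
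$$Q[\Xi\mid\tau]\le\prod_{l=0}^r|I_{b_l}|^2\prod_{l=1}^rCe^{-z_l/2}.$$
Apply Cauchy–Schwarz to the $t$th powers of $\prod_lB_{b_l}|I_{b_l}|^2$ and $\Xi/\prod_l|I_{b_l}|^2$. Use (3.3) for the first factor and Jensen's inequality for the second. □

**PROPOSITION 3.7.** *Assume (R). If $EY_1=\infty$, or if $EY_1<\infty$ and $0<\beta<\beta_c$, then (W) holds.*

PROOF. *Step 1.* We find $\kappa>0$ and exponents $t_s\le1/2$ such that (3.3) holds with $t=t_s$ for large $s$, and
$$\sum_{s\text{ dyadic}}s\,t_s=\infty. \tag{3.6}$$

If $EY_1=\infty$, take $\kappa=1$. By (2.5), $Q[B|I|^2\mid\tau]\le e^{C|I|}$. So $t_s=c\Psi(s)$ works for small $c$, and (3.6) is equivalent to $EY_1=\infty$.

In the other case, take $\kappa$ from Lemma 3.4 with $\beta'\in(\beta,\beta_c)$, so that $\delta(\beta')=0$. Put
$$L=\lceil4/\Psi(s)\rceil,\qquad \bar y(s)=s+E(Y_1-s)_+/\Psi(s).$$
Then
$$E\log\tau_L\le\log L+s+L\,E(Y_1-s)_+\le C\bar y(s). \tag{3.7}$$
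Extending a path by one jump at each end shows that
$$0\le\max_{i\le j\le L}\log\mathcal Z^\kappa_{i,j}\le\log\mathcal Z^\kappa_{0,L}+4\log\tau_L+2\max_{m\le L}|\log\xi_{\tau_m}|+C.$$
By Lemma 3.4 and (3.7), the right side has mean at most $C\bar y(s)$. Also $I\subset[0,L]$ with probability at least $1-e^{-4}$. Markov's inequality gives $Q(\log B>C\bar y(s))\le1/4$ for a suitable $C$. So Lemma 3.5 applies with $t_s=c/\bar y(s)$.

To check (3.6), let $e_k=2^k\Psi(2^k)$, a summable sequence. Then $2^k/\bar y(2^k)\ge e_k/(2\sum_{i\ge k}e_i)$, and the sum of these ratios diverges.

*Step 2.* Consider a path with $R\ge1$ meetings $\tau_{i_1}<\cdots<\tau_{i_R}$, ending at the last one. With $i_0=0$, define its *cost* as $\sum_l\log(2(\tau_{i_l}-\tau_{i_{l-1}}))$. Its endpoint is at most $e^{\rm cost}$.

By (2.5) and Lemma 3.1, $\sum_kQ[X_{0,k}(2\tau_k)^{1/4}]<\infty$. So the sum of ${\rm weight}\times e^{{\rm cost}/4}$ over these paths has mean at most $C^R$. Let $G_R$ be the sum of ${\rm weight}\times e^{{\rm cost}/8}$ over those with cost greater than $C_2R$. For a large enough $C_2$,
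$$Q[G_R]\le e^{-R}. \tag{3.8}$$

*Step 3.* For the trajectory of a path at scale $s$, set
$$\Pi_s=\sum_{l=1}^r\big(1+\log(z_l/s)\big).$$
Let $G_{R,s}$ be the total weight, without the factors $e^\kappa$, of the paths with $R$ meetings and $\Pi_s\le\varepsilon t_sR$. For $\Gamma\ge2d$, bound the indicator of this constraint by $e^{\Gamma(\varepsilon t_sR-\Pi_s)}$. Lemma 3.6 then gives
$$Q[G_{R,s}^{t_s}]\le C_1e^{-(\kappa-\Gamma\varepsilon)t_sR}\sum_{r\ge0}\Big(C_1e^{-\Gamma}\sum_{k\ge1}E(s/z^{(k)})^\Gamma\Big)^r.$$
By (3.5), the inner sum is bounded uniformly in $s$ and $\Gamma\ge2d$. Fix $\Gamma$ large and $\varepsilon=\kappa/(2\Gamma)$. For all large $s$,
$$Q[G_{R,s}^{t_s}]\le2C_1e^{-\kappa t_sR/2}. \tag{3.9}$$

*Step 4.* By (3.6), there is a finite set $\mathcal S$ of large dyadic scales with $\sum_{\mathcal S}st_s\ge4C_2/\varepsilon$. A gap between consecutive meetings, in which the largest $Y_m$ is $z$, contributes to $\sum_{\mathcal S}s\Pi_s$ at most
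$$\sum_{s<z,\ s\text{ dyadic}}s\big(1+\log(z/s)\big)\le4z.$$
Hence $\sum_{\mathcal S}s\Pi_s\le4\cdot{\rm cost}$. So every path of cost at most $C_2R$ satisfies $\Pi_s\le\varepsilon t_sR$ for some $s\in\mathcal S$.

With $\gamma=\min(1/8,\kappa/(4C_2))$, it follows that
$$\sum_{j\ge1}\tau_j^\gamma\mathcal Z_{0,j}\le\sum_{R\ge1}\Big(G_R+e^{\kappa R/4}\sum_{s\in\mathcal S}G_{R,s}\Big).$$
By (3.8) and (3.9), the right side has a finite moment of order $t=\min_{\mathcal S}t_s$. Cauchy–Schwarz and Lemma 3.1 give
$$Q[\mathcal Z_{0,j}^{t/2}]\le C(E\tau_j^{-\gamma t})^{1/2}\le Cj^{-2},$$
which proves (W). □

Theorems 1.1 and 1.2(i) follow from Propositions 3.3 and 3.7.

### 3.4. Proof of Theorems 1.2(iii) and 1.3(ii).

From now on $N$ is a free parameter and $\ell=\log N$. For $t\in(0,1/2]$ and $k\ge1$, define
$$\rho=\rho(h,N,k,t):=\sum_nE^V\big[(e^{hk-n/N}Z^{(k)}_{0,n})^{1-t}\big]\le e^{hk}Q[U_k^{-t}e^{-\tau_k/(2N)}]. \tag{3.10}$$
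The inequality comes from (2.3). Splitting each path into groups of $k$ jumps and a remainder shows that $\sum_nE^V[(e^{-n/N}Z^h_{0,n})^{1-t}]$ is at most a finite multiple of $\sum_r\rho^r$. Hence, by (2.2),
$$\rho<1\quad\Longrightarrow\quad F(h)\le1/N. \tag{3.11}$$

**LEMMA 3.8.** *Suppose $EY_1<\infty$ and $0<\delta'<\delta(\beta)$. Let $t=t_N\to0$ be such that*
$$H_N=t^{-1}(K(T_1)^{-t}-1)e^{-T_1/(2N)}$$
*is uniformly integrable as $N\to\infty$. Then there is $k$ such that $\rho(\delta't,N,k,t)<1$ for all large $N$.*

PROOF. Fix $k$ with $Q[\log U_k]>k\delta'$. The variables $t^{-1}(U_k^{-t}-1)e^{-\tau_k/(2N)}$ converge pointwise to $-\log U_k$. Since $U_k\ge\prod_{i\le k}K(T_i)(\xi_{\tau_i}\wedge1)$, they are bounded above by $\sum_{\emptyset\ne S\subset\{1,\dots,k\}}\prod_{i\in S}H_{N,i}$, where
$$H_{N,i}=t^{-1}\big([K(T_i)(\xi_{\tau_i}\wedge1)]^{-t}-1\big)e^{-T_i/(2N)}.$$
The $H_{N,i}$ are i.i.d., and $H_{N,1}\le(H_N+1)/(\xi_{\tau_1}\wedge1)$, with numerator and denominator independent. So the upper bound is uniformly integrable. Fatou's lemma and (3.10) give
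$$\rho\le e^{k\delta't}\big(1-tQ[\log U_k]+o(t)\big)<1.\qquad\square$$

To prove Theorem 1.3(ii), take $t=b/\ell$ with $b$ an arbitrary constant. Then $K(n)^{-t}e^{-n/(2N)}$ is bounded, so $H_N\le C\log(1/K(T_1))$, which is integrable. Thus $F(\delta'b/\ell)\le e^{-\ell}$ for large $\ell$. As $b$ is arbitrary, $h\log(1/F(h))\to\infty$. On the other hand, (1.2) and $EY_1<\infty$ give $h\log M\to0$. This proves the assertion.

Lower bounds on $F$ come from the next lemma.

**LEMMA 3.9.** *Let $N$ be large and $2N\le N'\le N^2$. Let $D,j_0$ be positive integers and $\Lambda\ge1$, with $D^2\Lambda\le N/\ell^5$. Put*
$$q=P(N<T_1\le N'),\qquad \mu=E^V[\xi_1\wedge1]\sum_{j\ge j_0}Q(\tau_j\le D,\ \mathcal Z_{0,j}\le\Lambda).$$
*There is a constant $C_3$ such that, if $\mu\ge1$ and $q\mu e^{hj_0}\ge C_3$, then $F(h)\ge c/(\ell^2N')$.*

PROOF. Define
$$G_x=(\xi_x\wedge1)\sum_{y=x+1}^{x+D}1_{\{Z_{x,y}\le\Lambda\}}\sum_{j\ge j_0}Z^{(j)}_{x,y}.$$
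This depends only on $V_x,\dots,V_{x+D}$. It is at most $D\Lambda$, and by (2.3) it has mean $\mu$. Let $x_1<x_2<\cdots$ be a renewal process, with law $P^*$, whose steps have law $K$ conditioned on $(N,N']$. Put
$$r=\lceil\ell^2\rceil,\qquad n=2r\lceil N'\rceil,\qquad S=E^*\prod_{i\le r}(G_{x_i}/\mu).$$
Then $E^VS=1$.

Consider the paths which jump to $x_1$, follow a path counted in $G_{x_1}$, jump to $x_2$, and so on, and finally jump to $n$. Different choices give different paths, since the connecting jumps are exactly those longer than $D$. By (2.1), for $C_3$ large,
$$Z^h_{0,n}\ge cn^{-2}\xi_n(cq\mu e^{hj_0})^rS\ge cn^{-2}\xi_n2^rS.$$

To bound $E^VS^2$, fix a second copy $(x_k')$ of the renewal. Call $i$ *marked* if $|x_i-x'_k|\le D$ for some $k\le r$. Bound $G_{x_i}/\mu$ by $D\Lambda$ for each marked $i$. The remaining factors are independent with mean one. Each step probability of $P^*$ is at most $C/N$, so given the past, $i$ is marked with probability at most $CrD/N$. Therefore
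$$E^VS^2\le(1+CrD^2\Lambda/N)^r\le2,$$
and the Paley–Zygmund inequality gives $P^V(S\ge1/2)\ge1/8$.

We always have $Z^h_{0,n}\ge cn^{-2}\xi_n$. Hence $E^V\log Z^h_{0,n}\ge(r-1)(\log2)/8-C\ell\ge1$, and (2.2) completes the proof. □

We now prove Theorem 1.2(iii). Put
$$\Phi(y)=\log\frac1{y^2\psi(y)}.$$
Since $EY_1<\infty$, $\Phi(y)\to\infty$, and (R) gives $\Phi(y)=O(\log y)$. By Potter's bounds, $\Phi(\ell)\sim\Phi(1/h)$ whenever $\ell$ is a constant multiple of $\Phi(1/h)/h$. Fix $\varepsilon\in(0,1/10)$.

For the lower bound on $F$, take $\ell=(1+3\varepsilon)\delta\,\Phi(1/h)/h$ and
$$N'=N^{1+\varepsilon},\qquad D=\lfloor N^{\varepsilon/8}\rfloor,\qquad\Lambda=N^{1-\varepsilon/2},\qquad j_0=\lceil(1-2\varepsilon)\ell/\delta\rceil.$$
By (3.1), the probabilities in the definition of $\mu$ tend to $1$ uniformly for $j_0\le j\le(1-\varepsilon)\ell/\delta$. So $\mu\ge c\ell$. Also $q\ge c\ell\psi(\ell)$. Thus
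$$q\mu e^{hj_0}\ge c\exp\big(-\Phi(\ell)+(1-2\varepsilon)(1+3\varepsilon)\Phi(1/h)\big)\to\infty.$$
Lemma 3.9 gives $\log(1/F(h))\le(1+\varepsilon+o(1))\ell$.

For the upper bound, take $t=(1-\varepsilon)\Phi(\ell)/\ell$. We check uniform integrability of $H_N$ in three ranges.

- On $\{T_1\le e^{1/t}\}$, we have $H_N\le C\log(1/K(T_1))$.
- For $e^{1/t}<n\le N^{1+\varepsilon/2}$, we have $K(n)^{-t}\le Ce^{(1-\varepsilon/2)\Phi(\ell)}$ and $\varphi(n)\le C\psi(\ell)\Phi(\ell)^{a+1}$. So this range contributes to $EH_N$ at most
$$C\ell^2\psi(\ell)\Phi(\ell)^{a+1}e^{(1-\varepsilon/2)\Phi(\ell)}=C\Phi(\ell)^{a+1}e^{-\varepsilon\Phi(\ell)/2}\to0.$$
- Larger $n$ contribute $o(1)$, because of the factor $e^{-n/(2N)}$.

Lemma 3.8 and (3.11) give $F(\delta't)\le e^{-\ell}$. For $\ell=(1-2\varepsilon)\delta'\Phi(1/h)/h$ and small $h$, we have $h\le\delta't$, so $F(h)\le e^{-\ell}$. Letting $\varepsilon\downarrow0$ and $\delta'\uparrow\delta$ completes the proof.

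### 3.5. Proof of Theorem 1.2(ii).

Let $\beta=\beta_c$ and $\kappa=0$. Recall that $\delta(\beta_c)=0$, and note that $\Psi$ is regularly varying with index $1-a<0$.

Suppose first that $a>2$. Then $E(Y_1-s)_+\le Cs\Psi(s)$, so as in (3.7), $E\log\tau_j\le Cs$ for $j\le3/\Psi(s)$. Since $Q[\log\mathcal Z_{0,j}]\le0$ and $\mathcal Z_{0,j}\ge K(\tau_j)\xi_{\tau_j}$, we also have $Q[\log^+\mathcal Z_{0,j}]\le Cs$ for these $j$. In Lemma 3.9, take $\ell$ to be a large multiple of $s$, and
$$N'=N^2,\qquad D=\Lambda=\lfloor N^{1/4}\rfloor,\qquad j_0=\lceil1/\Psi(s)\rceil.$$
Markov's inequality gives $\mu\ge c/\Psi(s)$, and $q\ge c\Psi(s)$. So the lemma applies once $h/\Psi(s)$ exceeds a constant. By (1.2), we may take $s=C\log M$. Hence $\log(1/F(h))\le C\log M$.

It remains to prove the lower bound on $\log f_q/\log f_a$, for $a\ge2$.

*Step 1.* There is $c_*>0$ such that, for all large $s$,
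$$Q(\log B\ge c_*s)\ge c_*. \tag{3.12}$$
Consider first $\beta\in(\beta_c,\beta_c+1]$. For a large constant $\Gamma$, put
$$t=\Gamma/s,\qquad x=s/(2\Gamma),\qquad p=\tfrac12e^{-2-4C_0\Gamma}.$$
If $Q(\log B>x)\le p$, then Lemmas 3.5 and 3.6 give
$$Q\Big[\Big(\sum_j\mathcal Z_{0,j}\Big)^t\Big]\le C_1\sum_{r\ge0}\Big(C_1\sum_{k\ge1}Ee^{-\Gamma z^{(k)}/(2s)}\Big)^r.$$
By (3.5), this is finite when $\Gamma$ is large, which contradicts $\delta(\beta)>0$. So (3.12) holds uniformly for these $\beta$, with $c_*=\min(p,1/(2\Gamma))$. For fixed $s$, the law of $B$ is weakly continuous in $\beta$. Letting $\beta\downarrow\beta_c$ proves (3.12).

*Step 2.* Call a word *long* if its length exceeds $N=e^\ell$, and *short* otherwise. Take $s=14\ell/c_*$. We can choose constants $C_4$ and $m_0$ so that, with $k=\lceil C_4/\Psi(\ell)\rceil$, the following has probability at least $1-c_*/4$ for large $\ell$: $I\subset[0,k]$, and at most $m_0$ of the first $k$ words are long. Note that $k=\ell^{O(1)}$.

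Delete all long words, and use primes for the resulting i.i.d. sequence of short words. Let
$$B'=\max\{Z'_{\tau'_i,y}:\ i\le k,\ \tau_i'\le y\le\tau'_k\}.$$
Condition on $\tau$ and on all the short words, and suppose that at most $m_0$ of the first $k$ words are long. In $\mathcal Z_{i,j}$, with $j\le k$, fix the contacts lying in short words. Sum over the other contacts and average over the disorder in the long words.

The planted sites in long words contribute a factor at most $A^{m_0}$. A passage to a fixed contact across one or more long words contributes at most $CN^{-1+\varepsilon}$, by Lemma 3.1. After the deletion, this passage is a single jump of probability at least $c(kN)^{-1-\varepsilon}$. There are at most $m_0$ such passages, and the part of the path after the last fixed contact contributes at most $1$.

Taking $\varepsilon=1/(3m_0)$, the conditional mean of $\mathcal Z_{i,j}$ is at most $A^{m_0}N(kN+1)B'\le N^3B'$ for large $\ell$. By Markov's inequality and a union bound, $\max_{i\le j\le k}\mathcal Z_{i,j}\le N^4B'$ outside an event of conditional probability $o(1)$. With (3.12), this gives $Q(B'\ge N^{10})\ge2c_*/3$.

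Call a string of $k+1$ short words *good* if its last $k$ words satisfy $B'\ge N^{10}$, and $\xi\ge1/N$ at all its planted sites. For large $\ell$, a string is good with probability at least $c_*/2$.

*Step 3.* Fix a large integer $m$, and put $L=m(k+1)+1$, $t=1/(\ell+1)$ and $h_\ell=(1+c')\Psi(\ell)$, where $c'=c_*/(6C_4)$. Apply Young's inequality $xy^t\le x^{1/(1-t)}+ty$ in (3.10), with $y=\tau_L^{-2}\mathcal Z_{0,L}/U_L$. By (2.4),
$$\rho(h_\ell,N/\ell,L,t)\le e^{h_\ell L}\Big(2t+Q\big[\mathcal Z_{0,L}^{-1/\ell}\,\tau_L^{2/\ell}\,e^{-\ell\tau_L/(2N)}\big]\Big).$$
Here $h_\ell L$ stays bounded as $\ell\to\infty$. The event that one of the first $L$ words is long contributes $o(1)$, because then $\tau_L>N$, while $\mathcal Z_{0,L}\ge c\tau_L^{-2}\xi_{\tau_L}$.

The complementary event has probability at most $e^{-L\Psi(\ell)}$. On it, $\tau_L\le N^2$ and the first $L$ words form $m$ independent strings and one final word. Let $G$ be the number of good strings. Jumping from one good string to the next gives $\mathcal Z_{0,L}\ge N^{7G-2}\xi_{\tau_L}$. Therefore
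$$\limsup_{\ell\to\infty}\rho\le e^{c'C_4m+6}\big(1-\tfrac{c_*}2(1-e^{-7})\big)^m\le e^{6-c_*m/6},$$
which is less than $1$ for large $m$.

By (3.11), $F(h_\ell)\le\ell e^{-\ell}$ for large $\ell$. Choose $c''>0$ with $(1+c'')^{a-1}<1+c'$, and take $\ell=(1+c'')\log M$. By (1.2), $h\le h_\ell$ for small $h$. Hence $\liminf\log f_q/\log f_a\ge1+c''$.

### 3.6. Proof of Theorem 1.3(iii).

Let $K_1(n)=c\,n^{-1}(\log(n+1))^{-5/2}$. By (1.4), we can fix $\beta$ such that $\delta>0$ for $K_1$. For large $y$, let $\mu_y$ be the probability on the integers proportional to $n^{-1}\chi(y^{-1}\log n)$, where $\chi(x)=(1-|2x-3|)_+$. It is supported in $[e^y,e^{2y}]$. For a rapidly increasing sequence $(y_j)$, define
$$K_{j+1}=(1-y_j^{-1})K_j+y_j^{-1}\mu_{y_j},\qquad K=\lim_jK_j.$$
Each $\mu_{y_j}$ adds at least a fixed constant to $E\log T_1$, so this mean is infinite for $K$. When $n$ is multiplied by a bounded factor, the contribution of the $\mu_{y_j}$ to $\varphi(n)=nK(n)$ changes by $O((\log n)^{-3})$. Since $\varphi(n)\ge c(\log n)^{-5/2}$, the function $\varphi$ is slowly varying. The same applies to each $K_j$.

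We claim that if $K_j$ has $\delta>0$, then so does $K_{j+1}$, provided $y=y_j$ is large enough. Let $k=\lceil30y/\delta\rceil$, with $\delta$ the value for $K_j$. For $K_j$, we have $U_k\ge e^{20y}$ with probability tending to $1$ as $y\to\infty$. Now $K_{j+1}\ge(1-1/y)K_j$, and $(1-1/y)^k$ is bounded away from $0$. So for $K_{j+1}$, we have $\mathcal Z_{0,k}\ge e^{19y}$ with probability at least some $q>0$ independent of $y$.

Fix $m>1/q$, and let $G$ be the number of strings with this property among $m$ consecutive strings of $k$ words. Jumping over the other strings gives
$$\log\mathcal Z_{0,mk}\ge19yG-(G+1)\Big(2\log\tau_{mk}+C+\max_{i\le m}|\log\xi_{\tau_{ik}}|\Big).$$
Since $K_j$ has finite entropy, $E(\log\tau_{mk}-2y)_+=o(y)$. Thus
$$Q[\log\mathcal Z_{0,mk}]\ge(15mq-4-o(1))\,y>0,$$
and the claim follows from (3.1).

The proof of Theorem 1.3(ii), applied to $K_j$, provides $h_j<1/j$ and $N_j,k_j,t_j$ such that
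$$\rho(h_j,N_j,k_j,t_j)<1,\qquad N_jF_a(h_j)>j.$$
Both quantities are continuous in the excursion law with respect to total variation, by dominated convergence. Choosing $y_j,y_{j+1},\dots$ large enough therefore preserves both inequalities for $K$. By (3.11), $F(h_j)/F_a(h_j)<1/j$ for every $j$. This completes the proof.

## REFERENCES

[1] Aizenman, M. and Grimmett, G. (1991). Strict monotonicity for critical points in percolation and ferromagnetic models. *J. Stat. Phys.* **63**.

[2] Alexander, K. S. (2008). The effect of disorder on polymer depinning transitions. *Comm. Math. Phys.* **279**.

[3] Alexander, K. S. and Zygouras, N. (2010). Equality of critical points for polymer depinning transitions with loop exponent one. *Ann. Appl. Probab.* **20**.

[4] Berger, Q., Giacomin, G. and Lacoin, H. (2019). Disorder and critical phenomena: the $\alpha=0$ copolymer model. *Probab. Theory Related Fields* **174**.

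[5] Berger, Q. and Lacoin, H. Pinning on a defect line: characterization of marginal disorder relevance and sharp asymptotics for the critical point shift. arXiv:1503.07315.

[6] Bingham, N. H., Goldie, C. M. and Teugels, J. L. (1987). *Regular Variation*. Cambridge Univ. Press.

[7] Birkner, M. (2004). A condition for weak disorder for directed polymers in random environment. *Electron. Commun. Probab.* **9**.

[8] Birkner, M., Greven, A. and den Hollander, F. (2010). Quenched large deviation principle for words in a letter sequence. *Probab. Theory Related Fields* **148**.

[9] Cheliotis, D. and den Hollander, F. (2013). Variational characterization of the critical curve for pinning of random polymers. *Ann. Probab.* **41**.

[10] Derrida, B., Giacomin, G., Lacoin, H. and Toninelli, F. L. (2009). Fractional moment bounds and disorder relevance for pinning models. *Comm. Math. Phys.* **287**.

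[11] Derrida, B. and Retaux, M. (2014). The depinning transition in presence of disorder: a toy model. *J. Stat. Phys.* **156**.

[12] El Alaoui, A., Krzakala, F. and Jordan, M. I. Fundamental limits of detection in the spiked Wigner model. arXiv:1806.09588.

[13] Giacomin, G. (2007). *Random Polymer Models*. Imperial College Press.

[14] Jain, N. C. and Pruitt, W. E. (1972). The range of random walk. *Proc. Sixth Berkeley Symp. Math. Statist. Probab.* **3**.

[15] Junk, S. and Lacoin, H. Strong disorder and very strong disorder are equivalent for directed polymers. arXiv:2402.02562.

[16] Lacoin, H. (2010). The martingale approach to disorder irrelevance for pinning models. *Electron. Commun. Probab.* **15**.

[17] Toninelli, F. L. (2008). A replica-coupling approach to disordered pinning models. *Comm. Math. Phys.* **280**.

[18] Toninelli, F. L. (2008). Disordered pinning models and copolymers: beyond annealed bounds. *Ann. Appl. Probab.* **18**.

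[19] Viveros, R. Directed polymer for very heavy tailed random walks. arXiv:2003.14280.
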